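\documentclass[12pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\setminus}
\newcommand{\Int}{\operatorname{int}}
\numberwithin{equation}{section}

\begin{document}
\title[Stein neighborhoods over B-regular sets]
{Stein Neighborhoods of Sets Fibered over B-regular Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forstneri\v c and Wold gave a fiberwise criterion for a compact set in
$\C^n\times Z$ lying over a totally real submanifold to be a Stein compactum.
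We show that the criterion is valid over a compact set $P$ precisely when $P$
is a B-regular Stein compactum, and that it then holds for every holomorphic
map of complex spaces. When $Z$ is a Riemann surface we reduce it to a
topological condition on the complement of the set. We also determine the
compact bases over which Siu's theorem holds with parameters.
\end{abstract}
\maketitle

\section{Fibrations over B-regular sets}
All complex spaces are reduced and second countable. A {\em Stein compactum}
is a compact set whose open Stein neighborhoods form a neighborhood basis.
We write $\wh K_{\cO(Y)}$ for the holomorphically convex hull of a compact set
$K$ in $Y$; the empty set has empty hull. Plurisubharmonic functions are real
valued and continuous unless stated otherwise. Besides Cartan's Theorems A
and B and the Oka--Weil theorem \cite{GR,Ho}, we use Siu's theorem that a closed
Stein subvariety of a complex space has an open Stein neighborhood \cite{Siu},
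and Narasimhan's theorem that a complex space with a strongly
plurisubharmonic exhaustion function is Stein \cite{Na,FN}.

Let $\pi\colon Y\to X$ be a holomorphic map of complex spaces and let
$P\subset X$ be a nonempty compact set. Put $Y_P=\pi^{-1}(P)$, and
$A_u=A\cap\pi^{-1}(u)$ for $A\subset Y$. By a {\em Stein family} over $P$ we
mean a set $\Sigma\subset Y_P$ which is closed in some open set $Y'\subset Y$
and whose fibers $\Sigma_u$ are closed Stein subvarieties of $Y'$, possibly
empty. An open subset of $Y_P$ with Stein fibers is an example, and we call it
an {\em open} Stein family. The {\em fiberwise hull} of a compact set
$S\subset\Sigma$ is
\[
   \wh S_\Sigma=\bigcup_{u\in P}\wh{(S_u)}_{\cO(\Sigma_u)}.
\]
Consider the following condition on a compact set $S\subset Y_P$.
\begin{itemize}
\item[(FW)] Every neighborhood of $S$ in $Y_P$ contains an open Stein family
$\Omega\supset S$ such that $\wh S_\Omega\Subset\Omega$.
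\end{itemize}
In this language, the theorem of Forstneri\v c and Wold
\cite[Theorem 1.1]{FW} says that (FW) characterizes Stein compacta when $\pi$
is a projection $\C^n\times Z\to\C^n$ and $P$ lies in a totally real
submanifold. This suggests the following

\smallskip
{\em Question:} For which maps $\pi$ and which sets $P$ can Stein compacta over
$P$ be recognized from the topology of $Y_P$ and the complex structure of its
fibers?
\smallskip

Following Sibony \cite{Sib}, we call $P$ {\em B-regular} if every continuous real
function on $P$ is a uniform limit of functions that are plurisubharmonic in
neighborhoods of $P$. Our main result shows that nothing need be assumed about
$\pi$, and gives the exact condition on $P$.

\begin{theorem}\label{main}
For a compact set $P$ in a complex space $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $P$ is a B-regular Stein compactum.
\item[(b)] For every holomorphic map $\pi\colon Y\to X$ from a complex space,
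a compact set $S\subset Y_P$ is a Stein compactum in $Y$ if and only if it
satisfies {\rm (FW)}.
\item[(c)] For some complex space $Z$ of positive dimension, every compact set
in $P\times Z$ which projects onto $P$ and satisfies {\rm (FW)} is a Stein
compactum in $X\times Z$.
\end{itemize}
If $X=\C^n$, they are also equivalent to
\begin{itemize}
\item[(d)] The class of Stein compacta of $\C^n\times\C^n$ contained in
$P\times\C^n$ is invariant under all maps
$(u,z)\mapsto(u,\lambda(u)z+\mu(u))$, where $\lambda\colon P\to(0,\infty)$ and
$\mu\colon P\to\C^n$ are continuous.
\end{itemize}
\end{theorem}

By (d), over any other compact set in $\C^n$ there is no criterion at all of
the kind asked for in the Question. In \S2 we remove the hulls from (FW) when
$\pi$ is a submersion, and we remove the neighborhoods as well when
$Y=X\times Z$ with $Z$ a Riemann surface. In \S3 we prove the counterpart of
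Theorem \ref{main} for noncompact sets.

\begin{example}
A Stein compactum $P$ is B-regular if the functions holomorphic near $P$ are
dense in $\cC(P)$. Thus (a) holds for compact subsets of totally real
submanifolds \cite{HW}, and for products of planar Jordan arcs, which may have
positive volume. It also holds for every Stein compactum in $\C^n$ which lies
in a sphere, or is a countable union of B-regular compact sets
\cite[Proposition 1.9]{Sib}. A compact set in $\C$ satisfies (a) if and only if
its interior in the fine topology is empty \cite{Sib}; see also \cite{FuS}.
So the absence of analytic discs in a Stein compactum $P$ is not sufficient.
Neither is B-regularity alone, as the unit sphere in $\C^2$ shows.
\end{example}

\begin{remark}
Two ideas in our proof are taken from \cite{FW}: one patches by taking maxima
with the help of functions pulled back from the base, and one obtains the Stein
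neighborhood as a plurisubharmonic polyhedron. A related theorem of
Forstneri\v c and Laurent-Thi\'ebaut \cite[Theorem 1.1]{FCL} concerns strongly
pseudoconvex sets in Levi-flat hypersurfaces whose foliation is given by a
closed one-form. Such a foliation need not come from a holomorphic map, and
that theorem neither contains nor is contained in ours.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (a)$\Rightarrow$(b)}]
Condition (FW) is necessary for any $P$. If $W\subset Y$ is a Stein open set
containing $S$, then $\Omega=W\cap Y_P$ is an open Stein family, and
$\wh S_\Omega$ lies in the compact subset $\wh S_{\cO(W)}\cap Y_P$ of $\Omega$.

Sufficiency rests on three lemmas. The first is a standard patching device.

\begin{lemma}\label{patch}
Let $\{A_j\}$ be a locally finite covering of a closed set $M\subset Y$ by closed
subsets, and let $g_j$ be (strongly) plurisubharmonic near $A_j$ in $Y$. Put
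$g(y)=\max\{g_j(y)\colon y\in A_j\}$ for $y\in M$. If $g_j<g$ on the boundary of
$A_j$ in $M$ for every $j$, then $g$ extends to a (strongly) plurisubharmonic
function near $M$.
\end{lemma}

\begin{proof}
For $y\in M$ let $\gamma_y$ be the germ in $Y$ at $y$ of
$\max\{g_j\colon y\in A_j\}$. Only the indices with $g_j(y)=g(y)$ contribute to
it, and for these $A_j$ is a neighborhood of $y$ in $M$. Hence a single function
represents $\gamma_{y'}$ for all $y'\in M$ near $y$. So $\gamma$ is a section over
$M$ of the sheaf of (strongly) plurisubharmonic functions on $Y$. As $Y$ is
paracompact, it extends to a neighborhood of $M$ \cite[II.3.3]{Go}.
\end{proof}

\begin{lemma}\label{sandwich}
Let $P$ be B-regular and let $N\subset Y_P$ be compact. Let
$\alpha\colon N\to[-\infty,\infty)$ be upper semicontinuous and
$\beta\colon N\to(-\infty,\infty]$ lower semicontinuous. Suppose that for each
$a\in P$ there is a strongly plurisubharmonic function $g^a$ near $N_a$ in $Y$
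with $\alpha<g^a<\beta$ on $N_a$. Then there is a strongly plurisubharmonic
function $\rho$ near $N$ in $Y$ with $\alpha<\rho<\beta$ on $N$.
\end{lemma}

\begin{proof}
By compactness and semicontinuity, each $a$ has a compact neighborhood $Q$ in $P$
such that $g^a$ is defined near $N\cap\pi^{-1}(Q)$ and satisfies both inequalities
there with a positive margin. We thus find $\epsilon>0$, finitely many compact
sets $Q_j'\subset\Int_P Q_j\subset Q_j\subset P$ with $\bigcup Q'_j=P$, and
strongly plurisubharmonic functions $g_j$ near $A_j=N\cap\pi^{-1}(Q_j)$ such that
\[
   \alpha+\epsilon<g_j<\beta-\epsilon\quad\text{on } A_j .
\]
Choose $C$ with $|g_j|\le C$ on $A_j$ for all $j$. By B-regularity there are
plurisubharmonic functions $\psi_j$ near $P$ with
\[
 \psi_j<\epsilon\text{ on }P,\qquad \psi_j>-\epsilon\text{ on }Q_j',\qquad
 \psi_j<-2C-\epsilon\text{ on }P\bs\Int_PQ_j .
\]
The function $g_j+\psi_j\circ\pi$ is less than $\beta$ on $A_j$, greater than both
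$\alpha$ and $-C-\epsilon$ on $N\cap\pi^{-1}(Q_j')$, and less than $-C-\epsilon$
on the boundary of $A_j$ in $N$. Lemma \ref{patch} applied to these functions
gives $\rho$.
\end{proof}

\begin{lemma}\label{hull}
Let $\Sigma$ be a Stein family over a B-regular Stein compactum $P$. If
$S\subset\Sigma$ is compact and $K=\wh S_\Sigma$ is relatively compact in
$\Sigma$, then $K$ is a Stein compactum in $Y$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is closed in $Y$. For $a\in P$ let $W^a\subset Y$ be
a Stein neighborhood of $\Sigma_a$, given by Siu's theorem.

We first show that $K$ is closed. Let $y\in\Sigma_a\bs K$. By Cartan's extension
theorem there is $f\in\cO(W^a)$ with $|f(y)|>1$ and $|f|<1$ on $S_a$. Since
$\ol K$ is a compact subset of $\Sigma$, for all $u\in P$ near $a$ we have
$K_u\subset W^a$ and $|f|<1$ on $S_u$. The Oka--Weil theorem on $\Sigma_u$ then
gives $|f|\le1$ on $K_u$. Hence $y\notin\ol K$, and $K$ is compact.

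If $K_u\subset W^a$, then $K_u$ is holomorphically convex in the closed subvariety
$\Sigma_u\cap W^a$ of $W^a$, and hence in $W^a$. So there are finitely many compact
sets $Q^i$ covering $P$ and Stein open sets $W^i\subset Y$ such that $K_u$ is an
$\cO(W^i)$-convex subset of $W^i$ for all $u\in Q^i$. Given an open set
$U\supset K$ in $Y$, choose an open set $V$ with
\[
   K\subset V\Subset U\cap\bigcap_i\bigl(W^i\cup\pi^{-1}(X\bs Q^i)\bigr).
\]
Put $N=\ol V\cap Y_P$ and $E=N\bs V$. For $a\in Q^i$ we have $N_a\subset W^i$, and
there is a strongly plurisubharmonic function on $W^i$ which is negative on $K_a$
and positive on $E_a$. Apply Lemma \ref{sandwich} with $\alpha=0$ on $E$ and
$\beta=0$ on $K$, both being infinite elsewhere. We get a strongly
plurisubharmonic function $\rho$ near $N$ with $\rho<0$ on $K$ and $\rho>0$ on $E$.

Since $\ol V$ is compact, $P$ has a Stein neighborhood $D$ so small that $\rho$ is
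defined on $\ol V\cap\pi^{-1}(D)$ and positive on $\partial V\cap\pi^{-1}(D)$. Set
\[
   W=\{y\in V\cap\pi^{-1}(D)\colon\rho(y)<0\},
\]
so $K\subset W\subset U$. Let $\tau\ge0$ be a plurisubharmonic exhaustion of $D$.
The function $\tau\circ\pi-1/\rho$ is strongly plurisubharmonic on $W$. Its
sublevel set at height $c>0$ lies in
$\{y\in\ol V\cap\pi^{-1}(D)\colon\tau(\pi(y))\le c,\ \rho(y)\le-1/c\}$, which is
a compact subset of $W$. Thus $W$ is Stein.
\end{proof}

Suppose now that $S$ satisfies (FW). Given an open set $U\supset S$ in $Y$, take
$\Omega\subset U$ as in (FW). By Lemma \ref{hull} the set $\wh S_\Omega$, and
hence $S$, has a Stein neighborhood in $U$.
\end{proof}

\begin{proof}[Proof of the remaining implications]
Clearly (b) implies (c). It also implies (d), since the maps in (d) preserve
(FW). For the converses we use the classical method of Hartogs series.

\begin{lemma}\label{series}
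Let $W\subset X\times\C$ be a Stein open set with $(a,0)\in W$ and
$(a,R)\notin W$, where $R>0$. There is $f\in\cO(W)$ whose expansion
$f(x,z)=\sum c_k(x)z^k$ along $W\cap\{z=0\}$ satisfies
$\limsup_k|c_k(a)|^{1/k}\ge1/R$.
\end{lemma}

\begin{proof}
Choose $z_0$ of least modulus with $(a,z_0)\notin W$. The sequence
$(a,(1-1/j)z_0)$ has no limit point in $W$, so some $f\in\cO(W)$ is unbounded on
it. The series $\sum c_k(a)z^k$ then has radius of convergence $|z_0|\le R$.
\end{proof}

For a continuous function $\varphi>0$ on $P$ put
\[
   S^\varphi=\{(u,z)\in P\times\C\colon|z|\le e^{-\varphi(u)}\}.
\]
We claim:
\begin{equation}\label{claim}
 \text{if every $S^\varphi$ is a Stein compactum, then $P$ is B-regular.}
\end{equation}
Fix $\varphi$, $\epsilon>0$ and $a\in P$. Apply Lemma \ref{series} to a Stein
neighborhood of $S^\varphi$ in $X\times\C$ which omits
$(a,e^{\epsilon-\varphi(a)})$, and scale $f$ so that $|f|\le1$ on $S^\varphi$. The
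$c_k$ are holomorphic near $P$, and $|c_k|\le e^{k\varphi}$ on $P$ by Cauchy's
estimates. For a suitable $k$ the plurisubharmonic function
$\max\{0,k^{-1}\log|c_k|\}$ is therefore at most $\varphi$ on $P$ and exceeds
$\varphi-2\epsilon$ near $a$. The maximum of finitely many such functions is
within $2\epsilon$ of $\varphi$ on $P$. Since we may add constants to $\varphi$,
this proves \eqref{claim}.

Assume (c). Identify an open subset of the regular part of $Z$ with the unit ball
of $\C^m$, $m\ge1$, and regard $P\times\{0\}$ and $S^\varphi$ as subsets of
$P\times Z$ by means of the first coordinate axis. These sets satisfy (FW),
because their fiberwise $\epsilon$-neighborhoods are open and all fibers involved
are convex. So they are Stein compacta in $X\times Z$. Intersecting their Stein
neighborhoods with $X\times\{0\}$, or with the product of $X$ and the axis, we see
that $P$ and $S^\varphi$ are Stein compacta in $X$ and $X\times\C$. Now
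\eqref{claim} gives (a).

Assume (d). The set $\{(u,\bar u)\colon u\in P\}$ lies in a totally real subspace,
so it is a Stein compactum. By (d) the same holds for $P\times\{0\}$, hence for
$P$, and hence for the product of $P$ with a closed disc in the first axis. Using
(d) again, every $S^\varphi$ is a Stein compactum, and (a) follows.
\end{proof}

The next corollary extends the Stein neighborhood statement in
\cite[Corollary 2.2]{FW}, where $P\subset\R^n$.

\begin{corollary}
Let $P\subset X$ be a B-regular Stein compactum, $h\colon Z\to T$ a holomorphic map
to a Stein space, and $K\subset T$ a compact $\cO(T)$-convex set. If
$f\colon P\times T\to Z$ is continuous and each $f(u,\cdot)$ is a holomorphic
section of $h$, then $\{(u,f(u,t))\colon u\in P,\ t\in K\}$ is a Stein compactum
in $X\times Z$.
\end{corollary}

\begin{proof}
This set is its own fiberwise hull in the Stein family
$\{(u,z)\in P\times Z\colon z=f(u,h(z))\}$, so Lemma \ref{hull} applies.
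\end{proof}

\section{Stein neighborhoods in families of manifolds}
Throughout this section $P\subset X$ is a B-regular Stein compactum.

The Hartogs figure in \cite[Example 1.2]{FW} shows that the condition on hulls
cannot simply be dropped from (FW). When the fibers are smooth, it can be
replaced by a topological one. Call an open set $\Omega\subset Y_P$
{\em continuous} if $\pi\colon Y_P\bs\Omega\to P$ is an open map. This means that
if $u_j\to a$ in $P$, then every point of $Y_a\bs\Omega$ is a limit of points of
$Y_{u_j}\bs\Omega$. For a related result on hulls in complements of moving
hypersurfaces see \cite{FL}.

\begin{theorem}\label{cont}
Let $\pi\colon Y\to X$ be a holomorphic submersion with fibers of dimension
$m\ge1$. A compact set $S\subset Y_P$ is a Stein compactum if and only if it has a
basis of neighborhoods in $Y_P$ consisting of continuous open Stein families.
\end{theorem}

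\begin{proof}
Let $\rho$ be a strongly plurisubharmonic exhaustion of a Stein neighborhood of
$S$, and let $c>\max_S\rho$. Then $\Omega=\{\rho<c\}\cap Y_P$ is an open Stein
family. Since $\rho$ has no local maxima on the fibers, every point of
$Y_a\bs\Omega$ is a limit of points of $Y_a$ outside the compact set
$\{\rho\le c\}$. As $\pi$ is open, $\Omega$ is continuous. This proves necessity.

Conversely, every neighborhood of $S$ contains continuous open Stein families
$\Omega,\Omega'$ with $S\subset\Omega\Subset\Omega'$. By Theorem \ref{main} it
suffices to show that if $y_j\in\wh S_\Omega$ and $y_j\to y\in\ol\Omega$, then
$y\in\Omega$. Put $u_j=\pi(y_j)$ and $a=\pi(y)$.

Embed the Stein manifold $Z=\Omega'_a$ as a closed submanifold of some $\C^k$. By
the Docquier--Grauert theorem \cite{DG} there is a holomorphic retraction
$r\colon T\to Z$ of a Stein open set $T\subset\C^k$. Extend the embedding to a
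Stein neighborhood of $Z$ in $Y$ and compose with $r$. This gives a holomorphic
retraction $e$ of a neighborhood of $Z$ in $Y$ onto $Z$. The map $(\pi,e)$ into
$X\times Z$ is injective on $Z$ and locally biholomorphic along $Z$. So it is
biholomorphic on a neighborhood $G$ of the compact set $(\ol\Omega)_a$. Choose a
compact neighborhood $Q$ of $a$ in $P$ with $\ol\Omega\cap\pi^{-1}(Q)\subset G$.

The sets $D_u=r^{-1}(e(\Omega_u))$, $u\in Q$, are Stein open sets in $\C^k$, and
they are the fibers of an open subset of $Q\times\C^k$. By compactness there is
$\delta>0$ such that $e(S_u)$ has distance at least $\delta$ from $\C^k\bs D_u$
for all $u\in Q$. By the Cartan--Thullen theorem \cite[\S2.5]{Ho} the same is true
of its $\cO(D_u)$-hull. For $u=u_j$ this hull contains $e(y_j)$. If
$y\notin\Omega$, there are points $y_j'\in Y_{u_j}\bs\Omega$ tending to $y$. For
large $j$ they lie in $G$, so $e(y'_j)\notin D_{u_j}$ and
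$|e(y_j)-e(y'_j)|\ge\delta$. This is impossible, as both sequences tend to $y$.
\end{proof}

Now let $Z$ be a connected Riemann surface. Let $Z^+=Z$ if $Z$ is compact, and let
$Z^+$ be the one-point compactification of $Z$ otherwise; it is a connected and
locally connected compact space. For a compact set $S\subset P\times Z$ put
$O=(P\times Z^+)\bs S$. A {\em gap} of $S$ is a connected component of a fiber
$O_u$. Let $\cG(S)$ be the set of all gaps, with the quotient topology given by the
natural map $q\colon O\to\cG(S)$. Like the leaf spaces used in \cite{FCL}, it need
not be Hausdorff; compactness of its subsets refers to the covering property
alone.

\begin{theorem}\label{gaps}
A compact set $S\subset P\times Z$ is a Stein compactum in $X\times Z$ if and only
if no fiber of $S$ equals $Z^+$ and $\cG(S)$ is a union of compact open subsets.
\end{theorem}

In particular, being a Stein compactum is invariant under all homeomorphisms of
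$P\times Z$ that commute with the projection to $P$.

\begin{proof}
The map $q$ is open. Indeed, if $(a,z)$ and $(a,z')$ lie in one gap, then $z$ and
$z'$ are interior points of a compact connected set $C\subset Z^+$ with
$\{a\}\times C\subset O$, and $\{u\}\times C$ lies in a single gap for every $u$
near $a$. Since $O$ is locally compact, it follows that each compact open subset
of $\cG(S)$ is the image of a compact subset of $O$.

Let $\Omega\supset S$ be open in $P\times Z$, and let
$F=(P\times Z^+)\bs\Omega$, a compact subset of $O$. By the Behnke--Stein and Runge
theorems \cite{Fo}, $\Omega_u$ is Stein precisely when $F_u\ne\emptyset$. In that
case the hull of $S_u$ is obtained by adding the components of $\Omega_u\bs S_u$
which are relatively compact in $\Omega_u$. These are exactly the gaps contained
in $\Omega_u$. So for an open Stein family $\Omega$ we have
\begin{equation}\label{runge}
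   (P\times Z^+)\bs\wh S_\Omega=q^{-1}(q(F)).
\end{equation}

Let $S$ be a Stein compactum. Clearly no fiber equals $Z^+$. Given a gap, choose a
Stein neighborhood $W$ of $S$ which omits one of its points, and put
$\Omega=W\cap(P\times Z)$. By Lemma \ref{hull} the set $\wh S_\Omega$ is compact.
By \eqref{runge} the compact set $q(F)$, which contains the given gap, is open.

Conversely, assume the two conditions and let $U\supset S$ be open in $P\times Z$.
Since $O$ projects onto $P$, there is a compact set $F_0\subset O$ which projects
onto $P$ and contains $(P\times Z^+)\bs U$. Its image $q(F_0)$ lies in a compact
open set $H\subset\cG(S)$. Enlarge $F_0$ to a compact set $F\subset O$ with
$q(F)=H$. The complement $\Omega$ of $F$ is an open Stein family with
$S\subset\Omega\subset U$, and $\wh S_\Omega$ is compact by \eqref{runge}. Thus
(FW) holds.
\end{proof}

\begin{corollary}\label{rational}
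For a compact set $S\subset\R\times\C\subset\C^2$ the following are equivalent.
\begin{itemize}
\item[(i)] $S$ is a Stein compactum.
\item[(ii)] $(\R\times\C)\bs S$ is a union of graphs of continuous functions
$\R\to\C$.
\item[(iii)] $S$ is rationally convex.
\end{itemize}
\end{corollary}

\begin{proof}
Let $(a,z_0)\in(\R\times\C)\bs S$, and let $P$ be a compact interval containing $a$
and $\pi(S)$.

Assume (i). By Theorem \ref{gaps} there is a compact set $F\subset O$ containing
$(a,z_0)$ such that $q(F)$ is open. As every gap meets $P\times\C$, we can take
$F\subset P\times\C$. Choose $\delta>0$ such that $(u',z)\in q^{-1}(q(F))$ whenever
$(u,z)\in F$, $u'\in P$ and $|u'-u|\le\delta$. Starting at $(a,z_0)$, increase $u$
by $\delta$ with $z$ fixed, return to $F$ along a path in the current gap avoiding
$\infty$, and repeat. Do the same for decreasing $u$. After finitely many steps we
have a path in $(P\times\C)\bs S$ joining the two end fibers. Since $S$ is closed,
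the pieces lying in fibers may be spread over short intervals of $u$. This gives a
graph over $P$ through $(a,z_0)$, which we extend by constants. So (ii) holds.

Assume (ii). By the Weierstrass theorem there is a polynomial $p$ with $p(a)=z_0$
whose graph over $P$ misses $S$. The algebraic curve
$\{(\zeta,z)\in\C^2\colon z=p(\zeta)\}$ contains $(a,z_0)$ and misses $S$. A point
$(\zeta_0,z_0)$ with $\zeta_0\notin\R$ lies on the line $\zeta=\zeta_0$, which also
misses $S$. This proves (iii). Finally, a rationally convex set has a neighborhood
basis of rational polyhedra, so (iii) implies (i).
\end{proof}

\begin{example}
Being a Stein compactum is not a local property over the base. Let $P$ be the unit
circle in $\R^2\subset\C^2$, put $u(t)=(\cos t,\sin t)$, and let
$c\colon\R\to(1,2)$ be an increasing homeomorphism. Let $S$ be the closure of
\[
   \{(u(t),z)\in P\times\C\colon t\in\R,\ |z|=c(t)\}.
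\]
The gaps $A_t=\{u(t)\}\times\{c(t)<|z|<c(t+2\pi)\}$ form an open and closed subset
of $\cG(S)$ homeomorphic to $\R$. Hence $S$ is not a Stein compactum. Over a proper
closed arc $I\subset P$ the space of gaps is a disjoint union of copies of $I$, so
$S\cap(I\times\C)$ is a Stein compactum.

The part $S'$ of $S$ given by $0\le t\le2\pi$ is a Stein compactum, since
$\cG(S')$ is compact. A polynomial without zeros on $S'$ has the same winding
number on the circles $t=0$ and $t=2\pi$, so it has no zeros on $A_0$. Thus
Corollary \ref{rational} fails in $\R^2\times\C$.
\end{example}

\begin{example}
Theorem \ref{gaps} has no topological analogue in higher fiber dimension, even if
all fibers are Stein compacta. Let $A$ be a compact subset of the closed unit ball
$B\subset\C^2$, and put $S=([-1,0]\times A)\cup([0,1]\times B)$. If $A$ equals its
polynomial hull $\wh A$, then $S$ is a Stein compactum by Lemma \ref{hull}.
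Conversely, let $W$ be a Stein neighborhood of $S$. The set of $t\in[-1,0]$ with
$\{t\}\times\wh A\subset W$ is open and contains $0$. It is also closed, because for
such $t$ the Oka--Weil theorem gives $\{t\}\times\wh A\subset\wh S_{\cO(W)}$. So $S$
is a Stein compactum only if $A=\wh A$. Now the unit circles in $\R^2$ and in
$\C\times\{0\}$ are Stein compacta which differ by a rotation of $\R^4$, and only
the first is polynomially convex.
\end{example}

\section{Stein neighborhoods of noncompact families}
Siu's theorem requires no compactness, whereas Theorem \ref{main} does. By a result
of Kazama, $\R\times\C$ has no basis of Stein neighborhoods in $\C^2$ (see the
introductions of \cite{Pr,FCL}). We now find the sets $P$ over which compactness
can be dispensed with.

Call a Stein family $\Sigma$ {\em tame} if $\wh K_\Sigma\Subset\Sigma$ for every
compact set $K\subset\Sigma$. The notion is borrowed from Forstneri\v c and
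Sigur\dj ard\'ottir \cite[\S5]{FS}, who introduced it for families of Stein
structures on a fixed manifold and related it to semicontinuity of hulls and to
fiberwise plurisubharmonic exhaustions. We call $P$ {\em complete pluripolar} if
$P=\{v=-\infty\}$ for a plurisubharmonic function $v$ near $P$, with values in
$[-\infty,\infty)$, such that $e^v$ is continuous. (In $\C^n$ the continuity can
always be arranged \cite{Co}.)

\begin{theorem}\label{noncompact}
For a compact set $P$ in a complex space $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $P$ is B-regular and complete pluripolar.
\item[(b)] For every holomorphic map $\pi\colon Y\to X$, a Stein family over $P$
has a basis of Stein neighborhoods in $Y$ if and only if it is tame.
\item[(c)] For every holomorphic map $\pi\colon Y\to X$, an arbitrary subset of
$Y_P$ has a basis of Stein neighborhoods in $Y$ if and only if it has a basis of
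neighborhoods in $Y_P$ consisting of tame open Stein families.
\end{itemize}
\end{theorem}

For $P\subset\C$, condition (a) says that $P$ has logarithmic capacity zero. When
$P$ is a point, (b) is Siu's theorem, which we use in the proof. The idea of
combining an exhaustion function with functions that are very negative on the
given set comes from the proofs of Siu's theorem by Demailly \cite{De} and
Col\c toiu \cite{Co}; the latter also treats closed complete pluripolar sets. Here
both kinds of functions have to be built from data on the fibers.

\begin{proof}
(a)$\Rightarrow$(b). If a Stein family $\Sigma$ has a basis of Stein neighborhoods,
then it is closed in one of them, say $W$. It is tame because
$\wh K_\Sigma\subset\wh K_{\cO(W)}\cap\Sigma$.

For the converse, note first that $P$ is a Stein compactum. Lemma \ref{sandwich}
for the identity map gives a strongly plurisubharmonic function $\sigma_0$ near $P$.
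Fix a small relatively compact neighborhood $D$ of $P$. For small $\epsilon>0$ the
sets $D\cap\{e^v<\epsilon\}$ form a neighborhood basis of $P$, and they are
exhausted by $\sigma_0+1/(\epsilon-e^v)$.

Let $\Sigma$ be tame. As $Y$ may be replaced by any open neighborhood of $\Sigma$,
it suffices to find one Stein neighborhood. We may also assume that $\Sigma$ is
closed in $Y$ and that $v\circ\pi$ is defined on $Y$.

\begin{lemma}
There is a positive strongly plurisubharmonic function $\sigma$ near $\Sigma$ whose
restriction to $\Sigma$ is an exhaustion function.
\end{lemma}

\begin{proof}
Interiors and boundaries are taken in $\Sigma$. By tameness and Lemma \ref{hull},
$\Sigma$ is exhausted by compact sets $K_j\subset\Int K_{j+1}$, $j\ge1$, each equal
to its fiberwise hull. Put $K_j=\emptyset$ for $j\le0$. The fibers $(K_j)_a$ are
holomorphically convex in a Stein neighborhood of $\Sigma_a$. So for $j\ge0$, Lemma
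\ref{sandwich} gives a strongly plurisubharmonic function $\rho_j$ near $K_{j+2}$
which is negative on $K_{j-1}$ and positive on $K_{j+2}\bs\Int K_j$. Multiplying
successively by large constants, we arrange that $\rho_j>j$ on the latter set, and
that $\rho_j>\rho_{j-1}$ on $\partial K_{j+1}$ for $j\ge1$. Now apply Lemma
\ref{patch} to the functions $\rho_j$ and the sets $A_j=K_{j+2}\bs\Int K_{j-1}$.
\end{proof}

Shrink $Y$ so that $\sigma$ is defined on all of it.

\begin{lemma}\label{thin}
Let $N$ be a compact subset of a Stein open set $W\subset Y$, and let
$E\subset N\bs\Sigma$ be compact. There is a plurisubharmonic function $h$ near $N$
with $h<1$ on $N$, $h>0$ on $E$, and $h<-2$ on $N\cap\Sigma$.
\end{lemma}

\begin{proof}
For $a\in P$, Cartan's theorems give a holomorphic map $f\colon W\to\C^k$ which
vanishes on $\Sigma_a\cap W$ and has no zeros on $E$. For small $\delta>0$ the
function $\max\{\frac14+\delta\log|f|,-3\}$ is less than $\frac12$ on $N$, positive
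on $E$, and less than $-2$ on $N\cap\Sigma_a$. This remains true after adding a
small strongly plurisubharmonic function. By Lemma \ref{sandwich} there is a
plurisubharmonic function $h'$ near $N\cap Y_P$ with $h'<\frac12$ on $N\cap Y_P$,
$h'>0$ on $E\cap Y_P$, and $h'<-2$ on $N\cap\Sigma$.

The compact sets $A=N\cap\{v\circ\pi\le-c\}$ decrease to $N\cap Y_P$ as
$c\to\infty$. Fix $c$ so large that $h'$ is defined near $A$, with $h'<\frac12$ on
$A$ and $h'>0$ on $A\cap E$. For small $\eta>0$ the function
\[
   h''=\max\{\tfrac34+\eta\,v\circ\pi,\,-3\}
\]
is less than $1$ on $N$, greater than $\frac12$ on $N\cap\{v\circ\pi\ge-c\}$, and
equal to $-3$ on $Y_P$. Lemma \ref{patch}, applied to $h'$ on $A$ and $h''$ on $N$,
gives $h$.
\end{proof}

For $j\ge0$ the compact set $\Sigma\cap\{\sigma\le j+2\}$ has a Stein neighborhood
$W^j$, by tameness and Lemma \ref{hull}. Let $G^j\Subset W^j$ be a smaller open
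neighborhood. The union of the sets $\{j-1\le\sigma\le j+2\}\bs G^j$ is closed and
misses $\Sigma$. Choose an open set $V\supset\Sigma$ whose closure misses this
union. Then
\[
   N_j=\ol V\cap\{j-1\le\sigma\le j+2\}
\]
is a compact subset of $W^j$. In particular, $\sigma$ exhausts $\ol V$.

Define inductively $g_j=h_j+\sigma-j$, where $h_j$ is given by Lemma \ref{thin} for
$N_j$ and the set $E_j=(N_j\cap\partial V)\cup E_j'$. Here $E'_0=\emptyset$ and
\[
   E_j'=\{y\in N_{j-1}\colon\sigma(y)=j+1,\ g_{j-1}(y)\ge0\},\qquad j\ge1.
\]
We have $g_j<0$ on $N_j\cap\Sigma$, so $E_{j+1}$ misses $\Sigma$ and the induction
can proceed. Moreover, $g_j<0$ on $N_j\cap\{\sigma=j-1\}$, and $g_j>0$ on
$E_j\cap\{\sigma\ge j\}$. Choose successively constants $C_j>0$ such that
\[
   C_jg_j>1\text{ on }E_j\cap\{\sigma\ge j\},\qquad
   C_jg_j>C_{j-1}g_{j-1}\text{ on }E_j'.
\]
At a boundary point of $N_j$ in $\ol V$ we have $\sigma=j-1$ or $\sigma=j+2$. So
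either $g_j<0$ there, or the point lies in $E'_{j+1}$. Thus Lemma \ref{patch}
applies to the functions $C_jg_j$ on $N_j$ together with the function $0$ on
$\ol V$. It gives a plurisubharmonic function $g$ near $\ol V$ with $g=0$ on
$\Sigma$ and $g>1$ on $\partial V$. The neighborhood $\{y\in V\colon g(y)<1\}$ of
$\Sigma$ has the strongly plurisubharmonic exhaustion $\sigma+1/(1-g)$, so it is
Stein.

(b)$\Rightarrow$(c). One direction is immediate from (b). The other holds because
$W\cap Y_P$ is a tame open Stein family for every Stein open set $W\subset Y$.

(c)$\Rightarrow$(a). The tame families
$\{(u,z)\in P\times\C\colon|z|<e^{-\varphi(u)}+\epsilon\}$ form a neighborhood basis
of $S^\varphi$ in $P\times\C$. So $P$ is B-regular by \eqref{claim}.

Let $d$ be a metric defining the topology of $X$. Since $P\times\C$ is tame, it has
a Stein neighborhood $W\subset\{(x,z)\in X\times\C\colon|z|\,d(x,P)<1\}$. Choose an
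open set $D\Subset X$ containing $P$ and a number $0<r<1$ with
$\ol D\times\{|z|\le r\}\subset W$. For $j\ge1$ put $L_j=\log(3j/r)$ and
$T_j=\{x\in\ol D\colon d(x,P)\ge1/j\}$. Given $a\in T_j$, apply Lemma \ref{series}
with $R=j$. Cauchy's estimates show that
$\limsup_k\max_{\ol D}|c_k|^{1/k}\le1/r$ and $\max_P|c_k|^{1/k}\to0$. For a suitable
large $k$ the function $w=\log(r/2)+k^{-1}\log|c_k|$ therefore satisfies
\[
   w<0\text{ on }\ol D,\qquad w<-2^jL_j\text{ on }P,\qquad w>-L_j\text{ near }a.
\]
Taking the maximum of $-1$ and finitely many functions $w/(2^jL_j)$, we get a
plurisubharmonic function $v_j\le0$ on $D$ with $v_j=-1$ on $P$ and $v_j>-2^{-j}$ on
$T_j\cap D$. The sum $v=\sum v_j$ is a decreasing limit of plurisubharmonic
functions, and hence plurisubharmonic (see \cite{FN} for singular $X$). It equals
$-\infty$ on $P$, and the series converges locally uniformly on $D\bs P$. Thus
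$P=\{v=-\infty\}$ and $e^v$ is continuous.
\end{proof}

\end{document}
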